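\documentclass[reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\1}{\mathbf{1}}
\newcommand{\e}{\varepsilon}
\newcommand{\X}{\mathcal{X}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\TV}{\mathrm{TV}}
\DeclareMathOperator{\E}{\mathbf{E}}
\DeclareMathOperator{\Prob}{\mathbf{P}}
\DeclareMathOperator{\Var}{Var}

\title[A threshold for component-wise samplers]{A sharp threshold for geometric ergodicity of component-wise samplers via strong random times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Metropolis-within-Gibbs sampler is built from $d$ reversible updates, applied either in a fixed order or at random. We determine when geometric ergodicity of the deterministic scan forces that of the random scan. If the $i$th update has spectrum in $[-\theta_i,1]$, then the implication holds for all such samplers if and only if
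\[
\sum_{i=1}^d \frac{\theta_i}{1+\theta_i} < 1.
\]
For equal $\theta_i$ the threshold is $1/(d-1)$. In particular, updates that are arbitrarily close to exact Gibbs updates can make every deterministic scan geometrically ergodic while no random scan is.

Jerison \cite{J19} showed that a \emph{strong random time} controls the convergence of a reversible chain with nonnegative eigenvalues. We prove that this principle extends to products of reversible kernels exactly up to the threshold above. The resulting spectral gap bound is explicit and has the correct order in each of its parameters.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

Our subject is the effect of the update order on a component-wise Markov chain Monte Carlo algorithm. Such an algorithm is assembled from Markov kernels $K_1,\ldots,K_d$ on a state space $\X$, each reversible with respect to the target distribution $\pi$. A \emph{deterministic scan} is a product $K_{\sigma(1)} \cdots K_{\sigma(d)}$, where $\sigma$ is a permutation. A \emph{random scan} is a mixture $\sum_i w_i K_i$ with positive weights. A kernel $P$ is \emph{geometrically ergodic} if for some $\rho < 1$ and $\pi$-almost every $x$ there is $M(x) < \infty$ with
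\[
\|P^t(x,\cdot) - \pi\|_\TV \leq M(x) \rho^t \qquad \text{for all } t \geq 0.
\]
We address the following question.

\begin{quote}
\emph{If a deterministic scan is geometrically ergodic, must the random scan with the same updates be geometrically ergodic?}
\end{quote}

Uniform ergodicity is known to pass in this direction \cite{RR97,JJN13}. Qin and Jones \cite{QJ22} asked how geometric ergodicity is shared among the scans of Metropolis-within-Gibbs and Gibbs samplers. They obtained a positive answer to our question for two components, one of which is updated exactly. Their argument relies on a reversible marginal chain, which is not available for more components. The recent comparison theorems \cite{CLM25,GM24,MH26,KJQ26} allow any $d$, but they start from an $L^2(\pi)$ spectral gap. For a non-reversible chain, that is a strictly stronger assumption than geometric ergodicity \cite{KM12}.

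Theorem \ref{thm:threshold} shows that the answer is decided by the negative eigenvalues of the updates, and locates the boundary exactly. Below the boundary, geometric ergodicity of one deterministic scan gives a spectral gap. On and above it, there are Metropolis-within-Gibbs samplers for which every deterministic scan is geometrically ergodic and no random scan is.

The method comes from Jerison \cite{J19}. Geometric ergodicity provides a strong random time with an exponential tail. For a general chain, such a time says little about $L^2(\pi)$ convergence, since it cannot detect long stretches of nearly deterministic motion. Jerison proved that reversibility with nonnegative eigenvalues removes this obstacle. A deterministic scan has neither property, so we apply positivity to one update at a time, after shifting its spectrum into $[0,1]$. The total shift that the argument can afford turns out to be the true threshold.

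\subsection{The threshold}

We assume throughout that the $\sigma$-algebra on $\X$ is countably generated. Norms and inner products are those of $L^2(\pi)$, and $\Pi f = \pi(f)$. A chain is called \emph{irreducible} if it is $\varphi$-irreducible after a $\pi$-null set is discarded. Our standing assumption is that, for given $\theta_1,\ldots,\theta_d \in [0,1]$,
\begin{equation}
\label{eq:spec}
\text{$K_i$ is reversible with respect to $\pi$, with spectrum in $[-\theta_i,1]$.}
\end{equation}
Every reversible kernel satisfies this with $\theta_i = 1$. Set
\begin{equation}
\label{eq:delta}
\delta = 1 - \sum_{i=1}^d \frac{\theta_i}{1+\theta_i}.
\end{equation}

When $\X$ is a subset of a product of $d$ spaces, we write $G_i$ for the exact Gibbs update of coordinate $i$. As an operator, $G_i$ is conditional expectation given the other coordinates. We call $K_i$ a \emph{coordinate update} if it changes only coordinate $i$, in which case $K_i G_i = G_i K_i = G_i$. A Metropolis-within-Gibbs sampler is a family of coordinate updates of Metropolis--Hastings type.

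\begin{thm}
\label{thm:threshold}
Fix $d \geq 2$ and $\theta_1,\ldots,\theta_d \in [0,1]$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Suppose that $\delta > 0$, that \eqref{eq:spec} holds, and that some deterministic scan is geometrically ergodic. Then every random scan $R$ satisfies $\|R - \Pi\| < 1$ and is geometrically ergodic. If also $\max_i \theta_i < 1$, then every deterministic scan $P$ satisfies $\|P - \Pi\| < 1$, and is geometrically ergodic provided that it is irreducible.
\item Suppose that $\delta \leq 0$. There is a Metropolis-within-Gibbs sampler on a countable state space, satisfying \eqref{eq:spec} and $\|K_i - G_i\| \leq \theta_i$, for which all $d!$ deterministic scans are geometrically ergodic and no random scan is.
\end{enumerate}
\end{thm}

Part (a) makes no assumption about how well an update mixes its own coordinate. It covers any number of updates with nonnegative eigenvalues together with one arbitrary reversible update, since then $\delta \geq \frac12$. Examples with nonnegative eigenvalues include Gaussian random walk Metropolis and slice sampling steps \cite{B05,RU13}. For $d = 2$, the condition $\delta > 0$ reads $\theta_1 \theta_2 < 1$. For equal $\theta_i$ it reads $\theta_i < 1/(d-1)$.

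The same threshold governs two related questions. We say that the \emph{CLT holds for $f$} if $t^{-1/2} \sum_{n<t} [f(X_n) - \pi(f)]$ converges to a possibly degenerate normal law when $X_0 \sim \pi$.

\begin{cor}
\label{cor:consequences}
\begin{enumerate}[label=\textup{(\alph*)}]
\item Assume the hypotheses of Theorem \ref{thm:threshold}(a). If $\max_i \theta_i < 1$, then the CLT holds for every $f \in L^2(\pi)$ under every deterministic scan. If the $K_i$ are coordinate updates, then every irreducible scan of the exact Gibbs sampler is geometrically ergodic.
\item For the sampler of Theorem \ref{thm:threshold}(b), there is $f \in L^2(\pi)$ for which the CLT fails under every deterministic scan. No scan of the corresponding exact Gibbs sampler is geometrically ergodic.
\end{enumerate}
\end{cor}

\subsection{Spectral gaps from strong random times}

Write $\Prob_\mu = \int \Prob_x \, \mu(dx)$ for the law of a Markov chain $(X_t)$ with initial distribution $\mu$, together with any auxiliary randomness. A random time $T$ is a randomized stopping time if, for each $n$, the event $\{T = n\}$ is conditionally independent of the future of the chain given $X_0,\ldots,X_n$.

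\begin{defn}[\cite{J19}]
A randomized stopping time $T$ is a \textbf{strong random time} with measure $\nu$ if, for every initial distribution and every $n$, the conditional law of $X_n$ given $T = n$ is $\nu$. We always require in addition that $1 \leq T < \infty$ almost surely for every initial distribution.
\end{defn}

Define the Dirichlet forms and the spectral gap of the uniform random scan by
\[
\En_i(f) = \langle f, (I - K_i) f \rangle, \qquad \En(f) = \sum_{i=1}^d \En_i(f), \qquad \gamma = \inf_{\Var_\pi(f) > 0} \frac{\En(f)}{d \Var_\pi(f)}.
\]

\begin{thm}
\label{thm:strong}
Assume \eqref{eq:spec} with $\delta > 0$. Suppose that a deterministic scan, possibly restricted to an absorbing set of full measure, has a strong random time $T$ with measure $\nu$. If $0 < \rho < 1$ and $\E_\nu[\rho^{-T}] < \frac32$, then
\[
\gamma \geq \frac{\delta^2 (1-\rho)}{352\, d^2}.
\]
\end{thm}

As in \cite{J19}, no aperiodicity parameter appears. We have not optimized the constant, but Section \ref{sec:sharp} shows that the powers of $\delta$, $1 - \rho$ and $d$ cannot be improved. The theorem can also be stated in terms of a tail bound.

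\begin{cor}
\label{cor:tail}
In Theorem \ref{thm:strong}, replace the moment condition by $\Prob_\nu(T > t) \leq A \rho^t$ for all integers $t \geq 0$, where $A \geq 1$. Then
\[
\gamma \geq \frac{\delta^2 (1-\rho)}{1408\, d^2 \log(eA/\rho)}.
\]
\end{cor}

Theorem 1.7 of \cite{J19} computes $A$ and $\rho$ from drift and minorization data. Thus any drift and minorization condition for one deterministic scan gives a numerical lower bound on $\gamma$. When $\max_i \theta_i < 1$, Lemma \ref{lemma:norms} turns this into an $L^2(\pi)$ convergence rate for every scan.

\subsection{Related work}

Chlebicka, {\L}atuszy\'nski and Miasojedow \cite{CLM25} proved that either all scans of an exact Gibbs sampler have a spectral gap or none does. Gaitonde and Mossel \cite{GM24} sharpened the quantitative comparison, and Mak and Hobert \cite{MH26} treated blocked and collapsed samplers. The closest work on general updates is by Kwon, Jones and Qin \cite{KJQ26}, who compare the spectral gaps of the two scans under a block-wise contraction condition. Theorem \ref{thm:threshold}(b) shows that even a uniform bound $\|K_i - G_i\| \leq 1/(d-1)$ does not allow the spectral gap to be replaced by geometric ergodicity in such a comparison. For two-component samplers see also \cite{JRR14,QJ22,GRW26}.

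The exact Gibbs sampler is the corner $\theta_1 = \cdots = \theta_d = 0$ of our parameter space, where the question is Open Problem 1.3 of \cite{CLM25}. Part (a) includes this case. Our concern is the full range of reversible updates, and the threshold is invisible when the updates are projections.

For a single reversible kernel, geometric ergodicity is equivalent to a spectral gap \cite{RR97}. Baxendale \cite{B05} and Jerison \cite{J19} gave quantitative versions under positivity. We take from \cite{J19} the decomposition at a strong random time, the occupation formula for $\pi$, and the role assigned to positivity. The passage from a drift function to a Poincar\'e inequality in the reversible case is developed in \cite{BBCG08,TM22}, and inequality \eqref{eq:schur} below is the standard Schur test that underlies it. H\"aggstr\"om \cite{H05} showed that the CLT can fail for a geometrically ergodic chain and a square-integrable function. Corollary \ref{cor:consequences}(b) exhibits this failure in a Metropolis-within-Gibbs sampler.

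\subsection{Negative eigenvalues}

Here is an informal reason for the form of \eqref{eq:delta}. Consider two states whose masses are in the ratio $1 : \theta_i$. The Metropolis kernel that proposes to switch between them has eigenvalue $-\theta_i$, and it always leaves the lighter state. Attach to the lighter state a still lighter one for each of the other updates, and continue in this way to form a tree. A deterministic scan explores the tree in depth-first order and never backtracks into a branch it has finished. A random scan diffuses on it.

The masses of the levels of the tree evolve by the matrix $(\theta_j \1\{j \neq i\})_{i,j}$, whose Perron eigenvalue is less than $1$ exactly when $\delta > 0$. When $\delta \leq 0$, a deep tree has much more mass than its root, and so it is a bottleneck for the random scan. For $d = 2$ and $\theta_1 = \theta_2 = 1$, the deterministic scan is essentially the lifted walk of \cite{DHN00}. The mechanism is also akin to overrelaxation \cite{N98} and to rotor walks on trees \cite{AH11}.

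\subsection{Outline}

Section \ref{sec:poincare} shows that a drift inequality for a deterministic scan implies a Poincar\'e inequality when $\delta > 0$. Section \ref{sec:strong} obtains the drift inequalities from a strong random time and proves Theorem \ref{thm:strong} and Corollary \ref{cor:tail}. Section \ref{sec:below} proves part (a) of Theorem \ref{thm:threshold} and of Corollary \ref{cor:consequences}. Section \ref{sec:example} proves part (b) of both and examines the sharpness of Theorem \ref{thm:strong}.

\section{From drift to a Poincar\'e inequality}
\label{sec:poincare}

The goal of this section is the following proposition.

\begin{prop}
\label{prop:poincare}
Assume \eqref{eq:spec} with $\delta > 0$, and let $P$ be a deterministic scan. Let $V : \X \to [1,\infty]$ satisfy $\pi(V) < \infty$, and suppose that $PV \leq \rho V$ almost everywhere outside a set $B$, where $0 < \rho < 1$. Then every $g \in L^2(\pi)$ that vanishes on $B$ satisfies
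\[
\En(g) \geq \frac{\delta^2 (1-\rho)}{352\, d} \|g\|^2.
\]
\end{prop}

The proof needs two lemmas. The first uses positivity to limit how much a single update can decrease $V$. It measures the decrease by a function $q$ with values in $(0,1)$, which exceeds the constant $p$ exactly where $KV < V$.

\begin{lemma}
\label{lemma:positive}
Let $K$ be reversible with respect to $\pi$, and let $0 < p < 1$ be such that $L = pI + (1-p)K$ has nonnegative spectrum. Let $V \geq 1$ satisfy $\pi(V) < \infty$, let $0 < s \leq 1$, and define $q$ almost everywhere by
\[
\frac{q}{1-q} = \frac{p}{1-p} \left( \frac{V}{KV} \right)^s.
\]
Then $\int q \, (Lg)^2 \, d\pi \leq p \langle g, Lg \rangle$ for every $g \in L^2(\pi)$.
\end{lemma}

\begin{proof}
Put $W = V^s$. For $a \in L^2(\pi)$, integrate the inequality
\[
2a(x)a(y) \leq a(x)^2 \frac{W(y)}{W(x)} + a(y)^2 \frac{W(x)}{W(y)}
\]
against the symmetric measure $\pi(dx) K(x,dy)$. Since $KW \leq (KV)^s$ by Jensen's inequality, we get
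\begin{equation}
\label{eq:schur}
\langle a, Ka \rangle \leq \int a^2 \frac{KW}{W} \, d\pi \leq \int a^2 \left( \frac{KV}{V} \right)^s d\pi.
\end{equation}
The definition of $q$ says that $p + (1-p)(KV/V)^s = p/q$. Hence $\langle a, La \rangle \leq \int (p/q)\, a^2 \, d\pi$.

Now take $a = (q/p) Lg$, which lies in $L^2(\pi)$, and let $J = \int (q/p) (Lg)^2 \, d\pi$. Then $\langle a, Lg \rangle = J$ and $\langle a, La \rangle \leq J$. Because $L$ is self-adjoint and nonnegative,
\[
0 \leq \langle a - g, L(a - g) \rangle \leq J - 2J + \langle g, Lg \rangle. \qedhere
\]
\end{proof}

The second lemma is where the threshold enters, through the assumption $p_0 > 0$. It is a weighted and quantitative form of the classical inequality $\sum_{i=1}^d (1 + (d-1) x_i)^{-1} \geq 1$ for positive numbers with product $1$.

\begin{lemma}
\label{lemma:scalar}
Let $p_0,p_1,\ldots,p_d > 0$ have sum $1$, and let $q_1,\ldots,q_d \in (0,1)$. For $1 \leq i \leq d$ put $\Delta_i = q_i - p_i$. If
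\[
\Lambda := \sum_{i=1}^d p_i (1-p_i) \log \frac{q_i (1-p_i)}{p_i (1-q_i)} \geq 0,
\]
then
\[
\sum_{i=1}^d \Delta_i \geq \frac{p_0}{10} \sum_{i=1}^d \Delta_i^2 + \frac14 \min(p_0,\Lambda).
\]
\end{lemma}

\begin{proof}
Let $S = \sum_{i=1}^d \Delta_i$. Suppose first that $S \geq p_0/2$. Each $|\Delta_i|$ is at most $1$, and the negative parts of the $\Delta_i$ have sum at most $1$. Therefore
\[
p_0 \sum_{i=1}^d \Delta_i^2 \leq p_0 \sum_{i=1}^d |\Delta_i| \leq p_0 (S + 2) \leq 5S.
\]
Each of the two terms on the right side of the desired inequality is then at most $S/2$.

Suppose instead that $S < p_0/2$. Set $q_0 = p_0 - S > 0$, so that $(q_0,\ldots,q_d)$ is a probability vector. For $0 \leq j \leq d$ let $x_j = \log(q_j/p_j)$, and let $H = -\sum_{j=0}^d p_j x_j \geq 0$ be the relative entropy. For $i \geq 1$, concavity of the logarithm gives
\[
(1-p_i) \log \frac{1-q_i}{1-p_i} = (1-p_i) \log \sum_{\substack{0 \leq j \leq d \\ j \neq i}} \frac{p_j}{1-p_i} e^{x_j} \geq \sum_{\substack{0 \leq j \leq d \\ j \neq i}} p_j x_j = -H - p_i x_i.
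\]
So the $i$th term of $\Lambda$ is at most $p_i [(1-p_i) x_i + H + p_i x_i] = p_i (x_i + H)$. Summing over $i \geq 1$ yields
\[
\Lambda \leq (-H - p_0 x_0) + (1-p_0) H, \qquad \text{that is,} \qquad \Lambda + p_0 H \leq -p_0 \log(1 - S/p_0).
\]
The left side of the last inequality is nonnegative, so $0 \leq S/p_0 < \frac12$ and the right side is at most $2S$. By Pinsker's inequality, $H \geq \frac12 \sum_{i=1}^d \Delta_i^2$. We conclude that $S \geq \frac12 \Lambda + \frac14 p_0 \sum_{i=1}^d \Delta_i^2$, which is more than required.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:poincare}]
After relabeling, $P = K_1 \cdots K_d$. Define
\[
p_0 = \frac{\delta}{2}, \qquad p_i = \frac{\theta_i}{1+\theta_i} + \frac{\delta}{2d} \quad (1 \leq i \leq d), \qquad \kappa = \frac{\delta}{4d}.
\]
The numbers $p_0,\ldots,p_d$ are positive and have sum $1$. For $i \geq 1$, both $p_i$ and $1-p_i$ are at least $\delta/(2d)$, and one of them is at least $\frac12$. Hence
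\[
s_i = \frac{\kappa}{p_i (1-p_i)} \leq 1.
\]
By \eqref{eq:spec}, the operator $L_i = p_i I + (1-p_i) K_i$ has spectrum in $[0,1]$.

Put $V_{d+1} = V$ and $V_i = K_i V_{i+1}$, so that $V_1 = PV$. All of these functions are integrable and at least $1$. Let $q_i$ be the function that Lemma \ref{lemma:positive} associates with $K_i$, $p_i$, $V_{i+1}$ and $s_i$. The exponents were chosen to make the quantity $\Lambda$ of Lemma \ref{lemma:scalar} telescope. Almost everywhere outside $B$,
\[
\Lambda = \kappa \sum_{i=1}^d \log \frac{V_{i+1}}{V_i} = \kappa \log \frac{V}{PV} \geq \kappa (1-\rho).
\]
Write $\Delta_i = q_i - p_i$. Since $\kappa \leq p_0$, Lemma \ref{lemma:scalar} gives
\begin{equation}
\label{eq:pointwise}
\sum_{i=1}^d \left( \Delta_i - \frac{p_0}{10} \Delta_i^2 \right) \geq \frac{\kappa (1-\rho)}{4} \qquad \text{almost everywhere outside } B.
\end{equation}

Let $D_i = g - L_i g$. Since $0 \leq L_i \leq I$,
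\begin{equation}
\label{eq:Di}
\|D_i\|^2 \leq \langle g, D_i \rangle = (1-p_i) \En_i(g) \leq \En_i(g).
\end{equation}
Lemma \ref{lemma:positive} states that $\int q_i (g - D_i)^2 \, d\pi \leq p_i \|g\|^2 - p_i \langle g, D_i \rangle$. Expand the square, drop the nonnegative term $q_i D_i^2$, and substitute $q_i = p_i + \Delta_i$. This leaves
\[
\int \Delta_i g^2 \, d\pi \leq 2 \int \Delta_i g D_i \, d\pi + p_i \langle g, D_i \rangle.
\]
We bound $2 \Delta_i g D_i$ by $\frac{p_0}{10} \Delta_i^2 g^2 + \frac{10}{p_0} D_i^2$ and apply \eqref{eq:Di} to obtain
\[
\int \left( \Delta_i - \frac{p_0}{10} \Delta_i^2 \right) g^2 \, d\pi \leq \frac{11}{p_0} \En_i(g).
\]
Sum over $i$. Because $g$ vanishes on $B$, \eqref{eq:pointwise} yields
\[
\frac{\delta (1-\rho)}{16 d} \|g\|^2 \leq \frac{22}{\delta} \En(g). \qedhere
\]
\end{proof}

\section{Proofs for strong random times}
\label{sec:strong}

To bound $\gamma$, we must apply Proposition \ref{prop:poincare} to many sets $B$ with a single value of $\rho$. A strong random time supplies a drift function for every set that carries half of $\nu$. We use the following result \cite[Lemma 2.1]{J19}: if $T$ is a strong random time with measure $\nu$ and $\E_\nu[T] < \infty$, then the stationary distribution is unique and equals
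\begin{equation}
\label{eq:occupation}
\pi(\cdot) = \frac{1}{\E_\nu[T]} \sum_{n=0}^\infty \Prob_\nu(X_n \in \cdot\,,\, T > n).
\end{equation}

\begin{lemma}
\label{lemma:renewal}
Let $(X_t)$ be a Markov chain with kernel $P$ and stationary distribution $\pi$. Let $T$ be a strong random time with measure $\nu$ such that $\E_\nu[\rho^{-T}] < \frac32$, where $0 < \rho < 1$. If $\nu(B) \geq \frac12$, then there is $V : \X \to [1,\infty]$ with $\pi(V) < \infty$ and $PV = \rho V$ outside $B$.
\end{lemma}

\begin{proof}
Let $z = 1/\rho$ and $\tau_n = \min\{ t \geq 0 : X_{n+t} \in B \}$. Set $V(x) = \E_x[z^{\tau_0}]$. Conditioning on the first step gives $V = zPV$ outside $B$, so it remains to show that $\pi(V) < \infty$.

Given $T = n$, the process $(X_{n+t})_{t \geq 0}$ is the chain started from $\nu$. Thus for every initial distribution $\mu$ and all nonnegative functions $\phi,\psi$,
\begin{equation}
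\label{eq:renewal}
\E_\mu[\phi(T) \psi(\tau_T)] = \E_\mu[\phi(T)] \E_\nu[\psi(\tau_0)].
\end{equation}
Let $v_N = \E_\nu[z^{\tau_0 \wedge N}]$, which is finite. We have $\tau_0 = 0$ when $X_0 \in B$, and $\tau_0 \wedge N \leq T + (\tau_T \wedge N)$ in every case. Apply \eqref{eq:renewal} with $\mu$ equal to $\nu$ conditioned on the complement of $B$, if that complement has positive measure. This gives
\[
v_N \leq \nu(B) + \E_\nu[z^T,\, X_0 \notin B] \, v_N.
\]
The coefficient of $v_N$ on the right is at most $\E_\nu[z^T] - \nu(B) < 1$. Hence $v_N$ is bounded in $N$, and $\nu(V) < \infty$ by monotone convergence.

On the event $\{T > n\}$ we have $\tau_n \leq T - n + \tau_T$. Using \eqref{eq:occupation}, the Markov property at time $n$, and \eqref{eq:renewal}, we find
\[
\E_\nu[T] \, \pi(V) = \E_\nu \left[ \sum_{n < T} z^{\tau_n} \right] \leq \E_\nu \left[ \sum_{n < T} z^{T-n} \right] \nu(V) \leq \frac{z}{z-1} \E_\nu[z^T] \, \nu(V) < \infty. \qedhere
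\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:strong}]
Let $f \in L^2(\pi)$ be finite everywhere, and let $m$ be a median of $f$ under $\nu$. Put $g_+ = \max(f-m,0)$ and $g_- = \max(m-f,0)$. Each of these functions vanishes on a set of $\nu$-measure at least $\frac12$. By Lemma \ref{lemma:renewal} and Proposition \ref{prop:poincare},
\[
\En(g_\pm) \geq \frac{\delta^2 (1-\rho)}{352\, d} \|g_\pm\|^2.
\]
If the scan was restricted to an absorbing set of full measure, we extend $V$ by $1$ outside that set, which does not affect the hypotheses of the proposition.

The formula $\En_i(f) = \frac12 \iint [f(x) - f(y)]^2 \pi(dx) K_i(x,dy)$ shows that $\En(f) \geq \En(g_+) + \En(g_-)$. Finally, $\|g_+\|^2 + \|g_-\|^2 = \|f - m\|^2 \geq \Var_\pi(f)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:tail}]
Let $\ell = \log(A/\rho)$ and $Y = T \log(1/\rho)$. The tail bound implies $\Prob_\nu(Y > y) \leq e^{\ell - y}$ for all real $y \geq 0$. So $Y$ is stochastically dominated by $\ell$ plus a standard exponential variable. With $s = 1/[4(1+\ell)] \leq \frac14$,
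\[
\log \E_\nu[\rho^{-sT}] \leq s\ell - \log(1-s) \leq \tfrac43 s (1+\ell) = \tfrac13 < \log \tfrac32.
\]
Apply Theorem \ref{thm:strong} with $\rho^s$ in place of $\rho$, and use $1 - \rho^s \geq s(1-\rho)$.
\end{proof}

\section{Geometric ergodicity below the threshold}
\label{sec:below}

We use three known facts.
\begin{enumerate}[label=(F\arabic*)]
\item A geometrically ergodic chain, restricted to a suitable absorbing set of full measure, satisfies a drift and minorization condition. That is, there are a small set $C$, a function $V$ with values in $[1,\infty)$, and $\lambda < 1$ such that $PV \leq \lambda V$ outside $C$ and $PV$ is bounded on $C$ \cite[Theorems 5.5.7 and 15.0.1, Lemma 15.2.2]{MT93}.
\item A chain with a drift and minorization condition has a strong random time $T$, with some measure $\nu$, such that $\Prob_\nu(T > t) \leq A \rho^t$ for constants $A < \infty$ and $\rho < 1$ \cite[Theorem 1.7]{J19}. Reversibility is not needed for this.
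\item An irreducible chain with $\|P - \Pi\| < 1$ is geometrically ergodic \cite[Theorem 1.3]{KM12}.
\end{enumerate}

The step from $\gamma > 0$ to norm bounds is routine and does not involve $\delta$. The proof below is the usual telescoping argument, as in \cite{CLM25,GM24}.

\begin{lemma}
\label{lemma:norms}
Assume \eqref{eq:spec}, and let $\theta_* = \max_i \theta_i$. Every random scan $R = \sum_i w_i K_i$ and every deterministic scan $P$ satisfy
\[
\|R - \Pi\| \leq \max \Big( 1 - d \gamma \min_i w_i,\ \sum_i w_i \theta_i \Big), \qquad \|P - \Pi\|^2 \leq 1 - \frac{(1-\theta_*) \gamma}{4d}.
\]
\end{lemma}

\begin{proof}
Let $\pi(f) = 0$. The first bound holds because $R$ is self-adjoint and
\[
-\sum_i w_i \theta_i \|f\|^2 \leq \langle f, Rf \rangle \leq \|f\|^2 - \En(f) \min_i w_i.
\]

For the second, relabel so that $P = K_d \cdots K_1$. Put $f_0 = f$, $f_k = K_k f_{k-1}$ and $e_k = \En_k(f_{k-1})$. The spectral theorem gives
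\[
\|f_{k-1}\|^2 - \|f_k\|^2 \geq (1-\theta_*) e_k, \qquad \|f_{k-1} - f_k\|^2 \leq 2 e_k.
\]
The seminorm $\En_k^{1/2}$ is at most $\sqrt2$ times the norm. Therefore
\[
\En_k(f)^{1/2} \leq e_k^{1/2} + \sqrt2 \, \|f - f_{k-1}\| \leq 2 \sum_{j \leq k} e_j^{1/2}.
\]
By the Cauchy--Schwarz inequality, $\En(f) \leq 4d^2 \sum_j e_j$. It follows that
\[
(1-\theta_*) \, d \gamma \|f\|^2 \leq (1-\theta_*) \En(f) \leq 4d^2 \big( \|f\|^2 - \|Pf\|^2 \big). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:threshold}(a)]
Let $P$ be a geometrically ergodic deterministic scan. By (F1), (F2) and Corollary \ref{cor:tail}, we have $\gamma > 0$.

Let $R$ be a random scan. Since $\delta > 0$, at most one $\theta_i$ equals $1$. As $d \geq 2$, this gives $\sum_i w_i \theta_i < 1$, and so $\|R - \Pi\| < 1$ by Lemma \ref{lemma:norms}. Moreover $R^d \geq w_1 \cdots w_d \, P$ as kernels, so $R$ inherits irreducibility from $P$. By (F3), $R$ is geometrically ergodic. The statement about the other deterministic scans follows from Lemma \ref{lemma:norms} and (F3).
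\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:consequences}(a)]
If $\|P - \Pi\| < 1$, then the Poisson equation $(I-P)u = f - \pi(f)$ has a solution in $L^2(\pi)$, and the CLT follows from \cite{GL78}.

If $K_i$ is a coordinate update, then
\[
\En_i(f) = \En_i(f - G_i f) \leq 2 \|f - G_i f\|^2 = 2 \langle f, (I - G_i) f \rangle.
\]
So the uniform random scan of the exact Gibbs sampler has spectral gap at least $\gamma/2 > 0$. Apply Lemma \ref{lemma:norms} to the kernels $G_i$, and then (F3).
\end{proof}

\section{Example: A Metropolis sampler on a tree}
\label{sec:example}

In Sections \ref{sec:construction}--\ref{sec:random} we assume $\delta \leq 0$ and prove part (b) of Theorem \ref{thm:threshold} and of Corollary \ref{cor:consequences}. We label the updates so that $\theta_1 > 0$.

\subsection{Construction}
\label{sec:construction}

For $n \geq 1$, let $A_n$ be a copy of the set of words $(i_0,\ldots,i_k)$ with $0 \leq k \leq n$ such that $i_0 = 1$, consecutive letters are distinct, and every letter $i$ has $\theta_i > 0$. The state space $\X$ is the disjoint union of the sets $A_n$ and one more point $o$. The \emph{parent} of a word is obtained by deleting its last letter, and the parent of the one-letter word $r_n \in A_n$ is $o$. This makes $\X$ a tree. A word, and the edge to its parent, are given the \emph{color} of its last letter.

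Let $N_n = |A_n|$ and $\e_n = \theta_1 2^{-n-1} e^{-N_n}$. Define weights by $w(o) = 1$ and
\[
w(i_0,\ldots,i_k) = \e_n \theta_{i_1} \cdots \theta_{i_k} \qquad \text{on } A_n.
\]
The total weight away from $o$ is at most $\sum_n \e_n N_n \leq \frac12$. Let $\pi$ be proportional to $w$, so that $\pi(o) \geq \frac23$.

The kernel $K_i$ moves a vertex of color $i$ to its parent. From any other vertex $x$, it moves to each child $y$ of color $i$ with probability $w(y)/w(x)$, and otherwise stays at $x$. Detailed balance is immediate. The connected components formed by the edges of color $i$ are of three kinds.
\begin{itemize}
\item Single vertices, on which $K_i$ does nothing.
\item Pairs consisting of a parent and a child. Here $K_i$ is the Metropolis kernel that proposes the other point, and its eigenvalues are $1$ and $-\theta_i$.
\item For $i = 1$, the star $\{o,r_1,r_2,\ldots\}$. Here $K_1$ is the Metropolis--Hastings kernel that proposes $r_n$ from $o$ with probability $2^{-n}$ and proposes $o$ from $r_n$. Its spectrum is $\{1,0,-\e\}$, where $\e = \sum_n \e_n \leq \theta_1/2$.
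\end{itemize}
Thus \eqref{eq:spec} holds.

To embed $\X$ in a product space, let the $j$th coordinate of $x$ be the component containing $x$ when the edges of color $j$ are deleted. Two vertices agree in coordinate $j$ exactly when the path between them has no edge of color $j$. So the coordinates determine the vertex, and two vertices agree in all coordinates other than the $i$th exactly when they lie in the same component in the list above. Hence $K_i$ is a Metropolis--Hastings update of coordinate $i$. The Gibbs update $G_i$ resamples from $\pi$ within each listed component, and the eigenvalues just computed show that $\|K_i - G_i\| \leq \theta_i$.

\subsection{Deterministic scans}

Fix any order of the updates and apply them cyclically, one at a time. For $x \neq o$, let $N(x)$ be the number of descendants of $x$, counting $x$ itself.

\begin{lemma}
\label{lemma:dfs}
Start at $x \neq o$, at any point in the cycle of updates. With probability one, the chain moves from $x$ to its parent within $d N(x)$ updates.
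\end{lemma}

\begin{proof}
We use induction on $N(x)$. Let $i$ be the color of $x$. For each $j \neq i$ the vertex $x$ has at most one child $y$ of color $j$. The chain can enter $y$ from $x$ only at an update of color $j$. By induction it comes back within $d N(y)$ further updates, and it does so at another update of color $j$.

After such an excursion, the cycle of colors therefore resumes exactly where it was interrupted. Leaving out the excursions, the chain at $x$ meets each color $j \neq i$ at most once before it meets color $i$, which sends it to its parent. The total number of updates is at most $d + \sum_y d N(y) = d N(x)$, where the sum is over the children of $x$.
\end{proof}

Let $(X_t)$ be the chain observed at the end of each sweep. Only $K_1$ can move the chain to or from $o$. So once the chain arrives at $o$, it stays there until the end of that sweep. By Lemma \ref{lemma:dfs}, $(X_t)$ reaches $o$ from every state. Since $\pi$ is stationary and has full support, $(X_t)$ is irreducible. It is aperiodic because it holds at $o$ with probability $1 - \e > 0$.

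From $o$, the chain enters $A_n$ with probability $\e_n$, and in that case the return time $\tau_o^+$ is at most $N_n + 1$. Consequently
\[
\E_o \big[ e^{\tau_o^+} \big] \leq e + \sum_n \e_n e^{N_n + 1} < \infty.
\]
An irreducible aperiodic chain on a countable space is geometrically ergodic if the return time to some state has an exponential moment \cite[Theorem 15.0.1]{MT93}. Thus every deterministic scan is geometrically ergodic.

\subsection{Random scans and the CLT}
\label{sec:random}

Let $W_n = w(A_n)/\e_n$. We claim that
\begin{equation}
\label{eq:mass}
W_n \geq \frac{n+1}{2}.
\end{equation}
Let $m_k(i)$ be the total weight, divided by $\e_n$, of the words $(i_0,\ldots,i_k) \in A_n$ of color $i$. For $k < n$ we have $m_{k+1}(j) = \theta_j \sum_{i \neq j} m_k(i)$. Put $\Phi_k = \sum_i m_k(i)/(1+\theta_i)$. By \eqref{eq:delta},
\[
\Phi_{k+1} = \sum_i m_k(i) \sum_{j \neq i} \frac{\theta_j}{1+\theta_j} = \sum_i m_k(i) \left( \frac{1}{1+\theta_i} - \delta \right) \geq \Phi_k.
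\]
This is the only place where we use $\delta \leq 0$. Since $\Phi_0 \geq \frac12$ and $W_n \geq \sum_{k=0}^n \Phi_k$, the claim follows.

The only edge leaving $A_n$ joins $r_n$ to $o$. Hence $\En(\1_{A_n}) = \pi(r_n)$, whereas
\[
\Var_\pi(\1_{A_n}) \geq \tfrac12 \pi(A_n) = \tfrac12 W_n \pi(r_n).
\]
By \eqref{eq:mass}, $\gamma = 0$. A geometrically ergodic reversible chain has a positive spectral gap \cite[Theorem 2.1]{RR97}, and the Dirichlet form of any random scan is at most $\En$. So no random scan is geometrically ergodic. This completes the proof of Theorem \ref{thm:threshold}(b).

\begin{proof}[Proof of Corollary \ref{cor:consequences}(b)]
For the exact Gibbs updates, $\sum_i \langle \1_{A_n}, (I - G_i) \1_{A_n} \rangle \leq \pi(r_n)$. As above, no random scan of the Gibbs sampler is geometrically ergodic. By Theorem \ref{thm:threshold}(a), neither is any deterministic scan.

Next let $f = \sum_n c_n \1_{A_n}$, where $c_n = (n^2 \e_n W_n)^{-1/2}$. Then $\pi(f^2) = \pi(o) \sum_n n^{-2} < \infty$. Fix a deterministic scan, and let $Y_n$ be the number of visits of $(X_t)$ to $A_n$ during one excursion from $o$. The cycle formula for $\pi$ gives $\E_o[Y_n] = \pi(A_n)/\pi(o) = \e_n W_n$. Since $\Prob_o(Y_n > 0) \leq \e_n$, the Cauchy--Schwarz inequality gives $\E_o[Y_n^2] \geq \e_n W_n^2$. By \eqref{eq:mass},
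\[
\E_o \Bigg[ \bigg( \sum_{t < \tau_o^+} f(X_t) \bigg)^2 \Bigg] \geq \sum_n c_n^2 \E_o[Y_n^2] \geq \sum_n \frac{W_n}{n^2} = \infty.
\]
Because $\tau_o^+$ has finite variance, the same is true with $f - \pi(f)$ in place of $f$. For an ergodic chain with an atom, the CLT holds if and only if the sum of $f - \pi(f)$ over an excursion from the atom has finite second moment \cite{BLL08}. So the CLT fails for $f$.
\end{proof}

\subsection{Sharpness of Theorem \ref{thm:strong}}
\label{sec:sharp}

In both examples below, $P = K_1 \cdots K_d$ and $T$ is one plus the hitting time of a fixed state $x_*$. This is a strong random time with measure $\nu = P(x_*,\cdot)$.

\emph{Dependence on $\delta$.} Let $d = 2$, $0 < \delta \leq \frac12$ and $\theta_1 = \theta_2 = (1-\delta)/(1+\delta)$, in agreement with \eqref{eq:delta}. Keep only $x_* = o$ and the single set $A_n$ with $n = \lfloor 1/\delta \rfloor$, which is a path. Let $\e_n \to 0$. By Lemma \ref{lemma:dfs}, $T$ is bounded uniformly in $\e_n$. Also $\nu(o) \to 1$, so $\E_\nu[(4/3)^T] \to \frac43$. The hypothesis of Theorem \ref{thm:strong} therefore holds with $\rho = \frac34$ once $\e_n$ is small.

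Let $f$ be the distance from $o$. Then $\En(f) = \pi(A_n)$. The weights on $A_n$ differ by a factor of at most $9$, so $\pi(f^2) \geq (n+1)^2 \pi(A_n)/27$. Since $f(o) = 0$, we have $\Var_\pi(f) \geq \pi(o) \pi(f^2) \geq \frac12 \pi(f^2)$. Hence $\gamma \leq 27 \delta^2$.

\emph{Dependence on $d$ and $\rho$.} We use a weighted version of the hard-core model on the complete graph, a familiar test case for scan order \cite{RR15}. Let $d \geq 2$ and $\frac34 \leq \rho < 1$. Take $\X = \{0,e_1,\ldots,e_d\} \subset \{0,1\}^d$ with exact Gibbs updates, so that $\delta = 1$. Give weight $1$ to $0$, weight $M$ to $x_* = e_1$, and weight $L = 1/[2(1-\rho)]$ to each of $e_2,\ldots,e_d$.

As $M \to \infty$, the restriction of $P$ to $A = \X \setminus \{e_1\}$ converges to a matrix that is triangular in the order $e_2,\ldots,e_d,0$. Its spectral radius is $L/(L+1) < \rho$. So $\max_x \E_x[\rho^{-T}]$ stays bounded. Since $\nu(e_1) \to 1$, we get $\E_\nu[\rho^{-T}] \to 1/\rho < \frac32$. For large $M$ we have $\En(\1_A) \leq \pi(0)$ and $\Var_\pi(\1_A) \geq \frac12 (d-1) L \, \pi(0)$. Therefore
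\[
\gamma \leq \frac{4(1-\rho)}{d(d-1)} \leq \frac{8(1-\rho)}{d^2},
\]
which matches Theorem \ref{thm:strong} up to an absolute constant.

\end{document}
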